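# Edge transport in interacting Hall systems from a chiral fixed point

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a simpler proof of the theorem of Antinucci, Mastropietro and Porta on weakly interacting Hall systems with one spin-degenerate edge mode. The theorem comprises the quantization of the edge conductance, the scaling relation between Drude weight and susceptibility, spin-charge separation, and the bulk-edge correspondence. We iterate a single holomorphic map on a Banach space, whose fixed points are produced by rotation symmetry. We identify them by means of a chiral model whose cutoff has no effect at low momentum and is never removed. The proof uses no ultraviolet renormalization, anomalous Ward identity, Schwinger–Dyson equation or Gallavotti–Nicolò tree.

## 1. Introduction

The boundary of a Hall insulator carries gapless chiral modes [Halp]. For independent particles their conductance equals the bulk Hall conductivity [Hat, SKR, EG]. With interactions, the chiral Luttinger theory [Wen] predicts that the conductance stays quantized, while charge and spin acquire different velocities.

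These predictions were proved in [AMP] for weakly interacting lattice models with a single edge channel, such as the spinful Haldane model. That proof compares two multiscale tree expansions, one for the lattice model and one for a continuum reference model. Solving the latter, as done in [FM], requires removing an ultraviolet cutoff and controlling the corrections it leaves in the Ward identities and in the Schwinger–Dyson equation. The later work on several channels [MP] and on dynamical response [PSS] has the same architecture.

Here we prove the theorem of [AMP] using two consequences of chirality.

* *The flow reduces to the implicit function theorem.* The renormalization map is the same at every scale, is holomorphic, and commutes with rotations. This gives a two-parameter family of fixed points and excludes anomalous dimensions.
* *A momentum cutoff is invisible.* All excitations of a chiral Fermi sea have positive momentum, so states of small total momentum contain only modes near the Fermi point. A reference model with a fixed cutoff can therefore be solved by elementary algebra. It is also covered by the same construction as the Hall system.

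Several ingredients are borrowed. The separation of bulk and edge fields, the rotation argument for the beta function, and the use of lattice Ward identities to fix constants come from [AMP]; for the last see also [BFM]. The Banach space setting with Gevrey cutoffs follows [GK, GMR, GMRS]. Constructing whole trajectories by the implicit function theorem is a standard device, see [ABKM]. The reference model is solved by bosonization [ML]. Its square-root propagator, and the insensitivity of one-branch models to a cutoff at low momentum, are known in physics; see [Vo]. For the bulk-edge correspondence we quote the same two bulk results as [AMP]. Our argument does not cover the counterpropagating modes treated in [MP].

Sections 2–4 contain the definitions and the theorem. Section 5 reduces the problem to a one-dimensional field. Section 6 solves the reference model and states its relation with the lattice model, Proposition 6.2. Sections 7 and 8 deduce the theorem, and Section 9 proves the proposition. The appendices treat the thermodynamic limit and the Wick rotation.

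## 2. Setting

### 2.1 Interacting fermions on a cylinder

The fermions live on $\mathbb Z_L\times\{1,\dots,L-1\}$. They carry an orbital index $r$, with finitely many values, and a spin $\sigma$. Let $H$ and $w$ be translation-invariant, spin-independent kernels on $\mathbb Z^2$ of range $\sqrt2$, with $H$ self-adjoint and $w$ real symmetric. With $\rho=a^+a^-$, set

$$\mathcal H_L=\sum a^+_{\vec x,r,\sigma}(H-\mu)_{rr'}(\vec x-\vec y)\,a^-_{\vec y,r',\sigma}+\frac\lambda2\sum\big(\rho_{\vec x,r,\sigma}-\tfrac12\big)w_{rr'}(\vec x-\vec y)\big(\rho_{\vec y,r',\sigma'}-\tfrac12\big).$$

Let $\langle\cdot\rangle_{\beta,L}$ be the Gibbs state, and $\langle\cdot\rangle=\lim_{\beta\to\infty}\lim_{L\to\infty}\langle\cdot\rangle_{\beta,L}$. The Schwinger functions are the expectations of time-ordered products of the operators $e^{x_0\mathcal H_L}a^\pm e^{-x_0\mathcal H_L}$. Semicolons denote truncation. We call $x=(x_0,x_1)$ the *position* and $x_2$ the *height*.

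### 2.2 Linear response theory

For each spin, let $j_0$ be the density and $j_{\vec x,\vec y}=i\,a^+_{\vec x}H(\vec x-\vec y)a^-_{\vec y}+\text{h.c.}$ the bond current. Set

$$j_{1,\vec x}=j_{\vec x,\vec x+\vec e_1}+\tfrac12\sum_\pm\big(j_{\vec x,\vec x+\vec e_1\pm\vec e_2}+j_{\vec x\pm\vec e_2,\vec x+\vec e_1}\big),$$

and define $j_2$ by exchanging the directions. The charge and spin currents are $j^{c,s}=j^\uparrow\pm j^\downarrow$. For $\sharp=c,s$ they satisfy, in real time,

$$\partial_tj^\sharp_{0,\vec x}+\sum_{i=1,2}\big(j^\sharp_{i,\vec x}-j^\sharp_{i,\vec x-\vec e_i}\big)=0.\tag{2.1}$$

For $\eta>0$ and $|p|\le\pi$, define

$$K^\sharp_{\mu\nu}(\eta,p;x_2,y_2)=-i\int_{-\infty}^0dt\,e^{\eta t}\lim_{\beta,L}\sum_{x_1}e^{-ipx_1}\big\langle[j^\sharp_{\mu,(x_1,x_2)}(t),j^\sharp_{\nu,(0,y_2)}]\big\rangle_{\beta,L}.$$

Let $X_i^\sharp=\sum_{\vec x}x_i\,j^\sharp_{0,\vec x}$ and $\Delta(y_2)=i\langle[X_1^\sharp,j^\sharp_{1,(0,y_2)}]\rangle$. For $a>a'\geq1$, the edge transport coefficients are

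$$G^{a,a'}_{\sharp,\mu\nu}(\eta,p)=(-1)^\mu\sum_{y_2\le a'}\Big[\sum_{x_2\le a}K^\sharp_{\mu\nu}(\eta,p;x_2,y_2)+\delta_{\mu1}\delta_{\nu1}\Delta(y_2)\Big],\qquad\mu,\nu=0,1.$$

The susceptibility $\kappa_\sharp$ and the conductance $G_\sharp$ are the limits of the entries $00$ and $01$ as $\eta\to0$, then $p\to0$, then $a\to\infty$, then $a'\to\infty$. The conductance $\widetilde G_\sharp$ and the Drude weight $D_\sharp$ are the limits of the entries $10$ and $11$, with $p\to0$ taken first.

The bulk conductivity is defined on the torus, in terms of the total charge currents $J_i$:

$$\sigma_{21}=\lim_{\eta\to0^+}\frac i\eta\Big[\int_{-\infty}^0dt\,e^{\eta t}\lim_{\beta,L}L^{-2}\langle[J_2(t),J_1]\rangle^{\rm per}_{\beta,L}-\lim_{\beta,L}L^{-2}\langle[X^c_2,J_1]\rangle^{\rm per}_{\beta,L}\Big].$$

## 3. Noninteracting Hall systems

Let $\hat H(k_1)$ be the restriction of $\sum_{z_1}e^{ik_1z_1}H(z_1,\cdot)$ to the half-line $x_2\ge1$, for one spin.

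**Assumption.** *The number $\mu$ is not in the spectrum of $H$ on $\mathbb Z^2$. It is an eigenvalue of $\hat H(k_1)$ for exactly one momentum $k_F^0$. This eigenvalue is simple, and its branch $\mu+\varepsilon(k_1)$ has slope $v=\varepsilon'(k_F^0)\ne0$. The same holds for the opposite half-line, with its own momentum and slope.*

This is the single-channel assumption of [AMP], stated at $L=\infty$. Edge states of a wide strip and eigenvectors on the half-lines approximate each other up to exponentially small errors.

Let $\omega=\operatorname{sgn}v$. Let $\xi(k_1)$ be the normalized eigenvector, chosen analytic near $k_F^0$, and put $\xi=\xi(k_F^0)$. For small $c$, the operators $e^{\pm cx_2}\hat He^{\mp cx_2}$ are small perturbations of $\hat H$ (the Combes–Thomas argument). Hence $\xi(k_1)$ decays exponentially in $x_2$, and the resolvent with its edge pole removed decays exponentially in $|x_2-y_2|$. Both bounds persist for slightly complex momenta.

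We quote two results, which are needed only for item (iii) below.

* At $\lambda=0$, $-2\pi\sigma_{21}$ is the number of edge modes crossing $\mu$ on $x_2\geq 1$, counted with the sign of their slope [Hat, SKR, EG]. Here this number is $2\omega$.
* For a periodic finite-range Hamiltonian with $\mu$ in a gap and a finite-range density-density interaction, $\sigma_{21}$ is independent of $\lambda$ for small $|\lambda|$ [GMP, Theorem 2.1]. The shifts by $\frac12$ only add an on-site term of order $\lambda$, which leaves the gap open.

## 4. Main result

**Theorem 4.1** ([AMP, Theorem 4.1]). *Under the Assumption there are $\bar\lambda,\theta,c,C>0$ such that the Schwinger functions exist for real $|\lambda|<\bar\lambda$ and extend holomorphically to the disc $|\lambda|<\bar\lambda$. For real $\lambda$ in this disc there are $k_F=k_F^0+O(\lambda)$ and velocities*

$$v_c=|v|+O(\lambda),\qquad v_s=v_c-\frac A\pi\lambda+O(\lambda^2),$$

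$$A=\sum_{z_1,x_2,y_2,r,r'}w_{rr'}(z_1,x_2-y_2)\,|\xi(x_2,r)|^2|\xi(y_2,r')|^2,$$

*for which the following hold.*

*(i) Edge transport coefficients. For $\sharp=c,s$,*

$$G^{a,a'}_\sharp(\eta,p)=\frac1{\pi(-i\eta+\omega v_\sharp p)}\begin{pmatrix}\omega p&-v_\sharp p\\ i\omega\eta&-iv_\sharp\eta\end{pmatrix}+R,$$

*with $|R|\le C\big(a'|(\eta,p)|^\theta+e^{-c(a-a')}+e^{-ca'}\big)$. In particular,*

$$\kappa_\sharp=\frac1{\pi v_\sharp},\qquad D_\sharp=\frac{v_\sharp}\pi,\qquad G_\sharp=\widetilde G_\sharp=-\frac\omega\pi.$$

*(ii) Spin-charge separation. There are $Z=1+O(\lambda)$ and a unit vector $\xi^\lambda=\xi+O(\lambda e^{-cx_2})$ such that, for $x\ne0$,*

$$\langle{\bf T}a^-_{x,x_2,r,\sigma}a^+_{0,y_2,r',\sigma'}\rangle=\frac{\delta_{\sigma\sigma'}}{2\pi Z}\,\frac{e^{-ik_Fx_1}\,\xi^\lambda(x_2,r)\overline{\xi^\lambda(y_2,r')}}{\sqrt{(v_cx_0+i\omega x_1)(v_sx_0+i\omega x_1)}}+O\Big(\frac{e^{-c|x_2-y_2|}}{|x|^{1+\theta}}\Big).$$

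*The root is the continuous branch that is positive on the positive time axis.*

*(iii) Bulk-edge correspondence. $G_c=\sigma_{21}$.*

**Remark 4.2.** The statement differs from the one printed in [AMP] in three respects.

1. The errors decay exponentially in the heights, rather than faster than any power.
2. Three normalizations are adjusted. The coupling $\lambda/2$ corresponds to the first-quantized Hamiltonian of [AMP] and gives the coefficient $A/\pi$. The sign of $p$ in $K$ and the factor $2\pi$ in (ii) are dictated by the case $\lambda=0$.
3. In (ii), [AMP] print the free profile $\xi(k_F)$. Their argument produces a dressed profile, called $Q^{(\rm ref)}$ there, and so does ours. In general the first-order self-energy already deforms the edge state.

From now on $v=1$. This is achieved by dividing $\mathcal H_L$ by $|v|$ and, if necessary, reflecting $x_1$. The reflection reverses $p$ and $j_1$ and shifts $j_1$ by one site. The resulting phases $e^{\pm ip}$ are absorbed in $R$.

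## 5. Functional integral representation

Fix a radial function $0\le\chi\le1$ of Gevrey class $3/2$, equal to $1$ for $|k|\le\frac12$ and to $0$ for $|k|\ge1$. This class contains the analytic functions and is closed under products and under quotients with nonvanishing denominator. Its compactly supported elements have Fourier transforms $O(e^{-c|x|^{2/3}})$.

The kernel with symbol $\hat C$ is $\int e^{-ik\cdot x}\hat C(k)\,d^2k/(2\pi)^2$. We write $D_0(k)=-ik_0+k_1$, and $\varphi=\Gamma*\psi$ with $\hat\Gamma(k)=\chi(k/2)$.

### 5.1 Norms and Gaussian integration

A point $X$ consists of a position, in $\mathbb R\times\mathbb Z$ or $\mathbb R^2$, and discrete labels: the index $\pm$, the spin and, for the lattice field, $x_2$ and $r$. A finite set of points has weight

$$W=\exp\Big(\sqrt{\text{diameter of the positions}}+c_0\cdot\text{diameter of the heights}\Big),$$

with $c_0>0$ small. The weight is submultiplicative on unions of intersecting sets.

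A functional $U(\psi)=\sum_n\int U_n(dX)\,\psi(X_1)\cdots\psi(X_n)$ is a sequence of antisymmetric measures, with norm $\|U\|_h=\sum_nh^n\|U_n\|$. There are two kinds.

* A *potential* has no constant term. It is invariant under translations by $\mathbb R\times\mathbb Z$, under phase rotations of each spin component, and under spin flip. Here $\|U_n\|$ is the supremum of the density of the one-point marginal of $W|U_n|$.
* A *source* has finitely many marked points, which are included in $W$. Here $\|U_n\|$ is the total mass of $W|U_n|$. Sources marked at the origin form a Banach algebra. Odd sources are made even by an auxiliary Grassmann factor.

We write $|U|_h$ for the weaker norm with weight $W^{1/2}$.

A covariance $C$ has *decay bound* $\alpha$ if the supremum of $W|C|$ and its integral in either variable are at most $\alpha$. It has *determinant bound* $b$ if $|\det[(\mathbf u_i\cdot \mathbf u'_j)C(X_i,Y_j)]_{i,j\le n}|\le b^{2n}$ for all unit vectors $\mathbf u_i,\mathbf u_j'$. Determinant bounds add under sums, by Laplace expansion. By Gram's inequality one may take $b^2=\int\|\hat C(k)\|d^2k/(2\pi)^2$ when this is finite.

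Let $\mathcal E$ be Gaussian convolution with covariance $C$, and $\mathcal E^T$ its cumulants. The Brydges–Battle–Federbush formula [Br, SW] states that

$$\mathcal E^T(U_1;\dots;U_p)=\sum_T\int dP_T(t)\prod_{\{i,j\}\in T}(\Delta_{ij}+\Delta_{ji})\;e^{\sum t_{ij}\Delta_{ij}}\prod_iU_i(\psi_i)\Big|_{\psi_i=\psi}.\tag{5.1}$$

Here $T$ runs over the trees on $\{1,\dots,p\}$, and $\Delta_{ij}$ contracts $\psi_i^-$ with $\psi_j^+$. The measure $P_T$ is a probability measure on Gram matrices of unit vectors.

**Lemma 5.1 (One integration).** *Let $h'=h+4b+2$, and let $V$ be a potential with $\|V\|_{h'}<1/(2\alpha)$. Define, with $p$ copies of $V$ in each term,*

$$\mathcal I(V)=\sum_{p\ge1}\frac{\mathcal E^T(V;\dots;V)}{p!},\qquad\mathcal E_V(F_1;\dots;F_k)=\sum_{p\ge0}\frac{\mathcal E^T(F_1;\dots;F_k;V;\dots;V)}{p!},$$

*omitting the constant term of $\mathcal I$. These maps are holomorphic in $V$, and*

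$$\|\mathcal I(V)\|_h\le2\|V\|_{h'},\qquad\|\mathcal E_V(F_1;\dots;F_k)\|_h\le C_k\prod_i\|F_i\|_{h'},\qquad C_1=2.$$

*If $F$ is a source with nilpotent coefficients, then*

$$\mathcal E_V(e^F)=\exp\sum_{k\ge1}\mathcal E_V(F;\dots;F)/k!.\tag{5.2}$$

*Proof.* For $p\geq2$ there are $(p-2)!/\prod(q_i-1)!$ trees with degrees $q_i$. A vertex with $n$ fields supplies its $q$ tree lines in $n!/(n-q)!$ ways. Each remaining field either enters the determinant or stays external. Moreover,

$$\sum_qq\binom nq(h+b)^{n-q}\le(h+b+2)^n.$$

Distribute $W$ over the vertices and tree lines. Root the tree at a source, or at the fixed external point, and integrate from the leaves. Use the integral bound on lines leading to a potential and the supremum bound on lines leading to a source. This gives

$$\|\mathcal E^T(U_1;\dots;U_p)\|_h\le(p-2)!\,\alpha^{p-1}\prod_i\|U_i\|_{h+b+2}.$$

Also $\|\mathcal EU\|_h\le\|U\|_{h+b}$. Summing over $p$ proves the bounds.

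If $V$ is cut off to a bounded region, then $\mathcal E_V(F)=\mathcal E(e^VF)/\mathcal E(e^V)$ as a power series in $V$, and (5.2) is the definition of cumulants. Dominated convergence removes the cutoff. ∎

We shall also substitute $\epsilon^{1/2}(Q*\psi)(\epsilon x)$ for the field, where $\epsilon\le\frac14$ and $|Q(y)|\le Ce^{-2\sqrt{|y|}}$. Marked points are then multiplied by $\epsilon$. The old and new positions satisfy $\operatorname{diam}(y)\le\epsilon\operatorname{diam}(x)+\sum_i|\epsilon x^{(i)}-y^{(i)}|$. Hence the norm of the new kernel of degree $n$, with weight $W$, is at most the old norm with weight $W^{1/2}$ times

$$C^n\epsilon^{n/2-2}\quad\text{for potentials},\qquad C^n\epsilon^{n/2}\quad\text{for sources}.\tag{5.3}$$

The factor $\epsilon^{-2}$ comes from integrating over the first old position.

### 5.2 Reduction to a one-dimensional field

Dyson's series and Wick's rule give $\langle{\bf T}O\rangle_{\beta,L}=\mathcal E(e^{V_\lambda}O)/\mathcal E(e^{V_\lambda})$, evaluated at zero field. Here $-V_\lambda$ is the time integral of the interaction, with $\rho-\frac12$ replaced by $\Psi^+\Psi^-$. At equal times the covariance is the mean of its one-sided limits, so that Grassmann monomials represent antisymmetrized operator products. We now work on the half-plane at $\beta=\infty$. Appendix A shows that this computes the required limit.

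Let $\delta$ be small with $1/\delta\in\mathbb N$. Let $s=(s_0,s_1)\in\mathbb C^2$ be small, and put $k_F=k_F^0+\delta s_0$. Remove the phase $e^{\pm ik_Fx_1}$ from $\Psi^\pm$. This leaves $V_\lambda$ unchanged and makes observables entire functions of $k_F$. The covariance becomes

$$\hat C(k)=\big(-ik_0+\hat H(k_F+k_1)-\mu\big)^{-1}.$$

Set

$$m(k)=(1+s_1)\big[-ik_0+\delta^{-1}\varepsilon(k_F+\delta k_1)\big]-D_0(k),$$

and let $\psi$ be a field on $\mathbb R^2$ with covariance $\chi/(D_0+\chi m)$. Define

$$(Q\psi)^-(x,x_2,r)=\delta^{1/2}(Q_{x_2,r}*\psi^-)(\delta x),\qquad\hat Q_{x_2,r}(k)=(1+s_1)^{1/2}\hat\Gamma(k)\,\xi(k_F+\delta k_1;x_2,r).$$

For $(Q\psi)^+$ use the complex conjugate kernel, continued analytically from real $s$.

For $|k|\le\delta/2$, the covariance of $Q\psi$ is exactly the pole term $|\xi\rangle\langle\xi|/(-ik_0+\varepsilon)$ of $\hat C$. Therefore $C^{\rm uv}=C-\operatorname{cov}(Q\psi)$ has a nonsingular symbol. More precisely, $\hat C^{\rm uv}-(1-ik_0)^{-1}$ satisfies Gevrey bounds with a factor $(1+k_0^2)^{-1}$, also after conjugation by $e^{\pm cx_2}$. This difference thus has decay and determinant bounds.

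The term $(1-ik_0)^{-1}$ is the covariance of the Gibbs state of the number operator, and it decays exponentially. Its determinants are time-ordered expectations of operators $a^\pm(\mathbf u\otimes\delta_X)$ of norm one. By Hölder's inequality for traces they are bounded by $1$ at every temperature [BP]; see also [PS]. Our equal-time convention adds $\frac12\mathbf 1(x_0=y_0)$ times the identity, which is a Gram matrix. So Lemma 5.1 applies to $C^{\rm uv}$ for small $\lambda$.

We integrate $C^{\rm uv}$ and move $m$ into the potential. What remains is a field with covariance $\chi/D_0$ and potential

$$V_0(\lambda,s)=-(\varphi^+,m\varphi^-)+\mathcal I^{\rm uv}(V_\lambda)\circ Q.\tag{5.4}$$

Observables give rise to the sources

$$\mathcal E^{\rm uv}_{V_\lambda}(O_1;\dots;O_k)\circ Q.\tag{5.5}$$

By Lemma 5.1 and (5.3), both are holomorphic near $(\lambda,s)=0$, in any fixed norm $\|\cdot\|_h$. Suppose the $O_i$ are fields or currents, marked at their locations. Then the constant term of (5.5) is at most $C/W(\text{marked points})$. The rest has norm at most $C\prod_ie^{-cx_2^{(i)}}$, because $Q$ decays in the height and $W$ controls differences of heights.

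## 6. The reference model

### 6.1 Chiral fermions with a fixed cutoff

Consider modes $c_{k,\sigma}$ with $k\in\frac{2\pi}L(\mathbb Z+\frac12)$. Let $\Omega$ be the state with all $k<0$ filled, and normal order with respect to it. The momentum $P=\sum k:\!c^*_{k,\sigma}c_{k,\sigma}\!:$ is nonnegative, with kernel $\mathbb C\Omega$. Let $\vartheta(k)=\chi(2k)^2$ and

$$b^-_\sigma(x_1)=L^{-1/2}\sum_k\vartheta(k)^{1/2}e^{-ikx_1}c_{k,\sigma},\qquad b^+=(b^-)^*,\qquad n_\sigma=\;:\!b^+_\sigma b^-_\sigma\!:.$$

For small $u=(u_1,u_2)$, set

$$\mathcal H^{\rm ref}=P+u_1\sum_{k,\sigma}\vartheta(k)^2k:\!c^*_{k,\sigma}c_{k,\sigma}\!:+\;u_2\sum_{x_1\in\mathbb Z_L}n_\uparrow(x_1)n_\downarrow(x_1).$$

The observables are $\tilde b^\pm=f*b^\pm$ and $\tilde n^{c,s}=f*(n_\uparrow\pm n_\downarrow)$, smeared in $x_1$ with $\hat f(k)=\chi(16k)$. Let $\langle\cdot\rangle^{\rm ref}$ be the limit $L\to\infty$ of the expectation in $\Omega$. Put

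$$v_{c,s}=1+u_1\pm\frac{u_2}{2\pi},\qquad\zeta_\sharp(x)=v_\sharp x_0+ix_1.\tag{6.1}$$

**Lemma 6.1 (Exact solution).** *For small real $u$ and distinct times,*

$$\langle{\bf T}\tilde n^\sharp(x);\tilde n^\sharp(0)\rangle^{\rm ref}=\int_{kx_0>0}\frac{dk}{2\pi^2}\,\hat f(k)^2|k|\,e^{-k\zeta_\sharp(x)}.\tag{6.2}$$

*The functions $\langle{\bf T}\tilde b^-_\uparrow(x)\tilde b^+_\uparrow(y)\rangle^{\rm ref}$ and $\langle{\bf T}\tilde n^\sharp(z);\tilde b^-_\uparrow(x);\tilde b^+_\uparrow(y)\rangle^{\rm ref}$ are obtained by convolving with $f$, in each space variable, the functions*

$$S(x-y)=\frac1{2\pi\sqrt{\zeta_c(x-y)\zeta_s(x-y)}},\qquad\frac{S(x-y)}{2\pi}\Big[\frac1{\zeta_\sharp(z-y)}-\frac1{\zeta_\sharp(z-x)}\Big].\tag{6.3}$$

*Proof.* The Hamiltonian commutes with $P$, and each observable changes $P$ by at most $1/16$. So only states with $P\le\frac14$ occur. All their particles and holes have $|k|\le\frac14$, where $\vartheta=1$. Matrix elements of normal-ordered operators between such states involve no other modes. We may therefore replace $\vartheta$ by $1$, and the Hamiltonian by

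$$\mathcal H'=(1+u_1)P+\frac{u_2}L\sum_{l\in\mathbb Z}\rho_{l,\uparrow}\rho_{-l,\downarrow},\qquad\rho_{l,\sigma}=\sum_k:\!c^*_{k-2\pi l/L,\sigma}c_{k,\sigma}\!:.$$

The anticommutation relations give the usual identities $[\rho_{l,\sigma},\rho_{l',\sigma'}]=l\,\delta_{l,-l'}\delta_{\sigma\sigma'}$ and $\rho_{l,\sigma}\Omega=0$ for $l\ge0$ [ML]. Thus $\rho^{c,s}_l=\rho_{l,\uparrow}\pm\rho_{l,\downarrow}$ are two commuting families, with

$$[\rho^\sharp_l,\rho^\sharp_{-l}]=2l,\qquad[\mathcal H',\rho^\sharp_l]=-\frac{2\pi l}Lv_\sharp\,\rho^\sharp_l.$$

This gives (6.2).

Next, let $\Phi_n=c^*_{(2n+1)\pi/L,\uparrow}\Omega$. We claim that

$$\sum_{n\ge0}z^n\Phi_n=\exp\Big(\sum_{l\ge1}\frac{z^l}l\rho_{-l,\uparrow}\Big)\Phi_0.$$

For $l>0$, the operator $\rho_{l,\uparrow}$ acts on both sides as multiplication by $z^l$. Let $\Phi_n'$ be the $n$-th coefficient on the right. It follows that $(\Phi'_n,\Phi_n)$ and $\|\Phi_n'\|^2$ both equal the $n$-th coefficient of $\exp\sum z^l/l$, which is $1$. Since $\|\Phi_n\|=1$, the claim follows.

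Now insert $\rho_\uparrow=(\rho^c+\rho^s)/2$ and use $\mathcal H'\Phi_0=(1+u_1)\frac\pi L\Phi_0$. For $x_0>0$, the unsmeared two-point function is

$$\frac1L\prod_\sharp e^{-\pi\zeta_\sharp/2L}\exp\sum_{l\ge1}\frac{e^{-2\pi l\zeta_\sharp/L}}{2l}=\prod_\sharp\Big(2L\sinh\frac{\pi\zeta_\sharp}L\Big)^{-1/2}\longrightarrow S(x).$$

Negative times follow from particle-hole symmetry.

For the vertex function, write the density as $L^{-1}\sum_le^{-2\pi l\zeta_\sharp(z)/L}\rho^\sharp_l$. Move the terms with $l>0$ to the right and those with $l<0$ to the left, using $[\rho^\sharp_l,b^\pm_\uparrow(x)]=\pm e^{2\pi l\zeta_\sharp(x)/L}b^\pm_\uparrow(x)$. The resulting geometric series converge to the two poles in (6.3), and $l=0$ contributes $O(1/L)$. At fixed distinct times all these functions are bounded uniformly in $L$, so the limit commutes with the smearing. ∎

Section 5 applies to the Gibbs state of this model as well. Take

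$$\hat C(k)=\frac{\vartheta(k_1)}{-ik_0+k_1+\delta s_0},\qquad k_F^0=0,\qquad\varepsilon(k_1)=k_1,\qquad\xi=1,$$

replace $\lambda$ by $u$, and replace $(1-ik_0)^{-1}$ by $\vartheta(k_1)(1-ik_0)^{-1}$. There are no heights. The model itself corresponds to $s_0=0$.

### 6.2 Relation with the lattice model

To the lattice observable $O=e^{\mp ik_Fx_1}a^\pm_{x,x_2,r,\sigma}$ we assign the dimension $\frac12$ and the partner $\tilde O=\tilde b^\pm_\sigma(x)$. To $O=j^\sharp_{\mu,x,x_2}$, for $\mu=0,1,2$, we assign the dimension $1$ and the partner $\tilde O=\tilde n^\sharp(x)$.

**Proposition 6.2.** *The Schwinger functions exist and extend holomorphically to a disc $|\lambda|<\bar\lambda$. For real $\lambda$ there are real numbers*

$$k_F=k_F^0+O(\lambda),\qquad u_1=O(\lambda),\qquad u_2=A\lambda+O(\lambda^2),$$

*and coefficients $q(O)=O(e^{-cx_2})$, independent of the position, with*

$$q(a^-_{x_2,r,\sigma})=\overline{q(a^+_{x_2,r,\sigma})}=\xi(x_2,r)+O(\lambda e^{-cx_2}),$$

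*such that the following holds. Take $k=2$ or $3$ observables at distinct times, of total dimension $d$. Let $\varrho$ be the least distance between their positions, and suppose all these distances are at most $B(1+\varrho)$. Then $|\langle{\bf T}\tilde O_1;\dots;\tilde O_k\rangle^{\rm ref}|\le C_B(1+\varrho)^{-d}$, and*

$$\Big|\langle{\bf T}O_1;\dots;O_k\rangle-\prod_iq(O_i)\,\langle{\bf T}\tilde O_1;\dots;\tilde O_k\rangle^{\rm ref}\Big|\le C_B\frac{e^{-c\max|x_2^{(i)}-x_2^{(j)}|}}{(1+\varrho)^{d+\theta}}\tag{6.4}$$

*for some $0<\theta<1$.*

By (6.1), the velocities then have the expansions stated in Theorem 4.1.

## 7. Ward identities

Fix $\sharp$, and write $q_\mu(x_2)=q(j^\sharp_{\mu,x_2})$ and $Z_\mu=\sum_{x_2}q_\mu(x_2)$. We need two consequences of (2.1).

For the first, integrate by parts in the definition of $K_{0\nu}$ and sum over $x_2$, which eliminates $j_2$. The operator $j_{1,(0,y_2)}$ consists of hoppings between the columns $0$ and $1$. Its commutator with $\sum e^{-ipx_1}j_{0,\vec x}$ is therefore $e^{-ip}-1$ times its commutator with $X_1$. We obtain

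$$\eta\sum_{x_2}K_{0\nu}=(1-e^{-ip})\Big[\sum_{x_2}K_{1\nu}+\delta_{\nu1}\Delta(y_2)\Big].\tag{7.1}$$

**Lemma 7.1.** *$Z_0=1$ and $Z_1=-v_\sharp$.*

*Proof.* Let $a^-_x$ and $a^+_y$ have spin up and the same height and orbital, chosen so that $q(a^-)\neq0$. For $F\in C_c^\infty(\mathbb R^2)$, equation (2.1) and the jumps of the time ordering give

$$\int dz_0\sum_{z_1,z_2}\Big[-\partial_0F(z)\langle{\bf T}j_{0,z,z_2};a^-_x;a^+_y\rangle+i\nabla_1F(z)\langle{\bf T}j_{1,z,z_2};a^-_x;a^+_y\rangle\Big]=\big(F(y)-F(x)\big)\langle{\bf T}a^-_xa^+_y\rangle,$$

where $\nabla_1$ is the forward difference. To derive this, first sum over $z_2\le a$ in finite volume and take the thermodynamic limit. Then let $a\to\infty$. The boundary term containing $j_2$ vanishes by Proposition 6.2.

Take $y=0$, $x=R\mathbf e$ with $\mathbf e=(1,0)$, and $F(z)=\phi(z/R)$, where $\phi$ is constant near $0$ and near $\mathbf e$. On the support of the integrand all three distances are of order $R$. Multiply by $R$ and let $R\to\infty$. Proposition 6.2 provides domination, and the smearing in (6.3) disappears. After dividing by $|q(a^-)|^2S(\mathbf e)$, we get

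$$\int\big(-Z_0\partial_0\phi+iZ_1\partial_1\phi\big)\frac1{2\pi}\Big[\frac1{\zeta_\sharp(z)}-\frac1{\zeta_\sharp(z-\mathbf e)}\Big]d^2z=\phi(0)-\phi(\mathbf e).$$

Choosing $\phi$ supported away from the poles gives $Z_1=-v_\sharp Z_0$. Since $(\partial_0+iv_\sharp\partial_1)(2\pi\zeta_\sharp)^{-1}$ is the Dirac mass at $0$, the left side then equals $Z_0(\phi(0)-\phi(\mathbf e))$. Hence $Z_0=1$. ∎

## 8. Proof of Theorem 4.1

### 8.1 The edge transport coefficients

By Appendix B, (6.2) and (6.4),

$$K_{\mu\nu}=q_\mu(x_2)q_\nu(y_2)\,\mathcal K+B_{\mu\nu}(\eta,p;x_2,y_2),\qquad\mathcal K=\frac{\hat f(p)^2\,p}{\pi(-i\eta+v_\sharp p)}.$$

The remainder is the Fourier transform of a function bounded by $C(1+|x|)^{-2-\theta}e^{-c|x_2-y_2|}$. It is therefore bounded and $\theta$-Hölder in $(\eta,p)$, with constants $Ce^{-c|x_2-y_2|}$.

Let $\bar B_{\mu\nu}=\sum_{x_2}B_{\mu\nu}+\delta_{\mu1}\delta_{\nu1}\Delta(y_2)$. By Lemma 7.1, identity (7.1) reads

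$$\eta\big[q_\nu(y_2)\mathcal K+\bar B_{0\nu}\big]=(1-e^{-ip})\big[-v_\sharp q_\nu(y_2)\mathcal K+\bar B_{1\nu}\big].$$

Setting $p=0$ and letting $\eta\to0$ gives $\bar B_{0\nu}(0,0)=0$. Letting $\eta\to0$ and then $p\to0$ gives $\bar B_{1\nu}(0,0)=q_\nu(y_2)/\pi$. So, up to $O(|(\eta,p)|^\theta)$ uniformly in $y_2$, the two brackets equal

$$\frac{q_\nu(y_2)}\pi\,\frac p{-i\eta+v_\sharp p}\qquad\text{and}\qquad\frac{q_\nu(y_2)}\pi\,\frac{-i\eta}{-i\eta+v_\sharp p}.$$

Sum over $y_2\le a'$, using $\sum_{y_2\le a'}q_\nu(y_2)=(-v_\sharp)^\nu+O(e^{-ca'})$. Restricting to $x_2\le a$ costs $O(e^{-c(a-a')})$. This proves (i).

Item (iii) follows, since the results quoted in Section 3 give $\sigma_{21}=-\omega/\pi$.

### 8.2 Spin-charge separation

By (6.4), it suffices to remove the smearing from $S$. For $x_0>0$,

$$\frac1{\sqrt{\zeta_c\zeta_s}}=\int_0^1\frac{dt}{\pi\sqrt{t(1-t)}}\,\frac1{\zeta},\qquad\zeta=t\zeta_c+(1-t)\zeta_s.$$

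Convolution with $f*f$ turns $1/\zeta$ into $\int_0^\infty\hat f(k)^2e^{-k\zeta}dk$. Two integrations by parts show that this equals $1/\zeta+O(|x|^{-2})$. For $|x|\le1$ both terms are within the claimed error.

Negative times follow by oddness. The case $x_0=0\ne x_1$ follows from continuity of the lattice function. Writing $q(a^-)=Z^{-1/2}\xi^\lambda$ with $\|\xi^\lambda\|_2=1$ gives (ii). ∎

## 9. Renormalization group analysis

The constants are chosen in the following order: a large integer $\gamma$, then $\delta$, then $\bar\lambda$.

### 9.1 The renormalization map

Let $\hat g(k)=(\chi(k)-\chi(\gamma k))/D_0(k)$. A field with covariance $\chi/D_0$ is the sum of a field with covariance $g$ and of $\gamma^{-1/2}\varphi(x/\gamma)$, where $\psi$ is independent and again has covariance $\chi/D_0$. Let $\mathcal D$ denote substitution of $\gamma^{-1/2}\varphi(x/\gamma)$ for the field. With covariance $g$ in Lemma 5.1, define

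$$\mathcal R=\mathcal D\circ\mathcal I.$$

Since $1/|k|$ is locally integrable, $g$ has a determinant bound $b$ independent of $\gamma$. We take $b$ large enough to cover the tori of Appendix A too. Write $\|\cdot\|=\|\cdot\|_{4b+3}$ and $|\cdot|=|\cdot|_1$.

Consider the potentials

$$e_0=\sum_\sigma\int\varphi_\sigma^+\varphi_\sigma^-,\qquad e_{1,2}=\sum_\sigma\int\varphi_\sigma^+(\partial_0\pm i\partial_1)\varphi_\sigma^-,\qquad e_3=\int\varphi^+_\uparrow\varphi^-_\uparrow\varphi^+_\downarrow\varphi^-_\downarrow.$$

Given a potential $V$, Taylor expand its fields about the first point, to order one in degree two and to order zero in degree four. Average the coefficients over the first point. By the symmetries of a potential and by anticommutation, only the four monomials above occur. Call their coefficients $\ell_j(V)$.

Since $\hat\Gamma=1$ near $0$, we have $\ell_i(e_j)=\delta_{ij}$. So $\Pi=\sum_je_j\ell_j$ is a bounded projection. By scaling,

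$$\mathcal De_j=\Lambda_je_j,\qquad\ell_j\circ\mathcal D=\Lambda_j\ell_j,\qquad\Lambda=(\gamma,1,1,1).$$

We say that a source marked at $0$ lies in a *sector* if it transforms under the phase rotations like $e=\varphi^\pm_\sigma(0)$, or under these and the spin flip like $e=(\varphi^+_\uparrow\varphi^-_\uparrow\pm\varphi^+_\downarrow\varphi^-_\downarrow)(0)$. The sector has dimension $d=\frac12$ or $d=1$, respectively. Let $\ell(F)$ be the total mass of the kernel of degree $2d$, normalized by $\ell(e)=1$. Then $\gamma^d\mathcal D$ preserves both $e$ and $\ell$.

**Lemma 9.1 (Scaling).** *For potentials $V$, and sources $F$ without constant term,*

$$\|(1-\Pi)\mathcal DV\|\le C\gamma^{-1}|V|,\qquad\|\mathcal DF\|\le C\gamma^{-1/2}|F|.$$

*In a sector, $\|\gamma^d\mathcal DF-\ell(F)e\|\le C\gamma^{-1}|F|$. The constants do not depend on $\gamma$.*

*Proof.* For large $\gamma$, estimate (5.3) proves the second bound. It also handles the degrees $n\ge6$ of a potential and the degrees $n\ge2d+2$ in a sector.

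In the remaining degrees, Taylor expand the factors $\Gamma(x^{(i)}/\gamma-y^{(i)})$ about the first point, to the orders specified above. For a source, expand to order zero about the marked point. The remainders gain $(\operatorname{diam}(x)/\gamma)^2$ for a quadratic potential and $\operatorname{diam}(x)/\gamma$ otherwise. These powers of the diameter are absorbed by $W^{1/2}$, since rescaling uses only $e^{\sqrt{\operatorname{diam}(x)/\gamma}}$. By (5.3), the remainders have the stated size.

For a potential, the Taylor coefficients are independent of $x_0$ and $1$-periodic in $x_1$. They are integrated against functions with Fourier support in $|k|\le8/\gamma<2\pi$, so they may be replaced by their averages. The Taylor terms therefore sum to $\sum_j\Lambda_j\ell_j(V)e_j$. ∎

Fix $\gamma$ so that the three prefactors are at most $\frac18$. Then $\mathcal R$ is holomorphic near $0$. Its derivative $\mathcal A=\mathcal D\mathcal E$ at $0$ satisfies

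$$\|(1-\Pi)\mathcal A\|\le\tfrac14,\qquad\mathcal Ae_j=\Lambda_je_j.\tag{9.1}$$

The last identity uses $g(0)=0$, which removes the self-contractions of $e_3$.

### 9.2 Fixed points and their stable manifolds

**Proposition 9.2.** *For small $\tau=(\tau_2,\tau_3)\in\mathbb C^2$ there is a holomorphic family of fixed points*

$$V^*(\tau)=\tau_2e_2+\tau_3e_3+r^*(\tau),\qquad r^*(\tau)\in\ker\Pi,\qquad r^*(\tau)=O(|\tau|^2).$$

*For small $r\in\ker\Pi$ there is a unique trajectory $V_{n+1}=\mathcal R(V_n)$ such that $(1-\Pi)V_0=r$ and $\sup_n2^n\|V_n-V^*(\tau)\|$ is small. It is holomorphic in $(\tau,r)$, and*

$$\Pi V_0=:\Phi(\tau,r)=\tau_2e_2+\tau_3e_3+O(\|r\|+|\tau|^2).$$

*Proof.* For the first claim, work in the closed subspace of potentials invariant under all translations. Write $\tau e=\tau_2e_2+\tau_3e_3$. By (9.1) and the implicit function theorem, the equation $r=(1-\Pi)\mathcal R(\tau e+r)$ has a unique small solution $r^*(\tau)=O(|\tau|^2)$. Moreover,

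$$\Pi\mathcal R(\tau e+r^*(\tau))=\tau e+\sum_j\beta_j(\tau)e_j,\qquad\beta_j(\tau)=O(|\tau|^2).$$

Identify $x$ with $x_0+ix_1$, and let $U_t$ be the substitution $\psi^\pm(x)\to e^{it/2}\psi^\pm(e^{it}x)$. The kernel $g$ is a radial function divided by $x_0+ix_1$. So $U_t$ is an isometry commuting with $\mathcal R$ and $\Pi$. It multiplies $e_j$ by $e^{i\nu_jt}$, where $\nu=(1,0,2,2)$. Uniqueness gives

$$U_tV^*(\tau)=V^*(e^{2it}\tau),\qquad\beta_j(e^{2it}\tau)=e^{i\nu_jt}\beta_j(\tau).$$

A Taylor term of degree $n\ge2$ is multiplied by $e^{2int}$, and $2n>\nu_j$. Hence $\beta_j=0$, and $V^*(\tau)$ is a fixed point.

For the second claim, put $V_n=V^*(\tau)+Y_n$ and use the norm $\sup_n2^n\|Y_n\|$. The equations are holomorphic, and their derivative in $Y$ at the origin is

$$Y\mapsto\big((1-\Pi)Y_0,\ (Y_{n+1}-\mathcal AY_n)_{n\ge0}\big).$$

This map is invertible by (9.1). The component in $\ker\Pi$ is solved forward from $n=0$, since $\frac14<\frac12$. The other four components are then solved backward from infinity, since $\Lambda_j>\frac12$. The implicit function theorem gives $Y=O(\|r\|+|\tau|^2)$. ∎

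### 9.3 Choice of the parameters

We want (5.4) to lie on one of these trajectories, that is,

$$\Pi V_0(\lambda,s)=\Phi\big(\tau,(1-\Pi)V_0(\lambda,s)\big).\tag{9.2}$$

We shall use the following observation. Let $V$ be quadratic and invariant under all translations. Then $\mathcal I$ replaces its symbol $\hat V$ by $\hat V/(1-\hat g\hat V)$. Moreover, $\mathcal E_V$ and $\mathcal I'(V)$ act on the highest-degree part of a polynomial by multiplying each leg by $(1-\hat g\hat V)^{-1}$. Since $\hat g$ vanishes near $0$, none of these operations changes the corresponding local coefficients.

At $(\lambda,s)=0$ we have $m=O(\delta k_1^2)$. Thus $V_0$ is quadratic, $\|V_0\|=O(\delta)$ and $\Pi V_0=0$. By the observation, $\Pi V_n=0$ for all $n$. Then (9.1) gives $\|V_{n+1}\|\le\frac12\|V_n\|$ for small $\delta$. So (9.2) holds there with $\tau=0$.

At the same point, $\partial_{s_j}V_0=-e_j+O(\delta)$ for $j=0,1$, and $\partial_{\tau_j}\Phi=e_j+O(\delta)$ for $j=2,3$. For small $\delta$, equation (9.2) therefore has a unique holomorphic solution $s(\lambda),\tau(\lambda)$ near $0$. The same argument gives $s^{\rm ref}(u),\tau^{\rm ref}(u)$.

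*Symmetries.* Let $\Theta$ conjugate coefficients, reverse products, and send $\psi^\pm(x_0,x_1)$ to $\psi^\mp(-x_0,x_1)$. It commutes with $\mathcal R$, fixes each $e_j$, and sends $V_0(\lambda,s)$ to $V_0(\bar\lambda,\bar s)$, the bars denoting complex conjugation. By uniqueness, $s$ and $\tau$ are real for real couplings, in both models.

In the reference model, $U_\pi$ reverses $s_0$ and fixes $u$, $s_1$ and $\tau$. Hence $s_0^{\rm ref}=0$, as required in Section 6.1.

*First order.* Differentiate the trajectory with respect to a coupling, at zero coupling. The derivative has degree at most four, so by the observation its coefficient $\ell_3$ does not depend on $n$. Evaluating it at $n=0$ from (5.4) gives

$$\tau_3(\lambda)=-A\lambda+O(\lambda^2),\qquad\tau_3^{\rm ref}(u)=-u_2+O(|u|^2).$$

The derivative with respect to $u_1$ is quadratic, so its coefficient $\ell_2$ is conserved too. This gives $\partial_{u_1}\tau_2^{\rm ref}(0)=\frac12$.

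Thus $u\mapsto\tau^{\rm ref}(u)$ is locally invertible. Define $u(\lambda)$ by $\tau^{\rm ref}(u)=\tau(\lambda)$. It is real for real $\lambda$, it satisfies $u_2=A\lambda+O(\lambda^2)$, and

$$\|V_n-V_n^{\rm ref}\|\le C2^{-n}.\tag{9.3}$$

### 9.4 The flow of the sources

A source evolves by $F\mapsto\mathcal D\mathcal E_{V_n}F$, and this map fixes constants. Suppose $F$ has no constant term. By Lemmas 5.1 and 9.1, its image has constant term at most $2\|F\|$, and the rest has norm at most $\frac14\|F\|$.

Consequently, if we start at step $N$, the constant terms converge to a number $\langle F\rangle_N$, with

$$|\langle F\rangle_N|\le3\|F\|,\qquad|\langle F\rangle_N-\langle F\rangle_N^{\rm ref}|\le C2^{-N}\|F\|.\tag{9.4}$$

The second bound follows from (9.3) and Cauchy's estimate. Indeed, $\langle F\rangle_N$ is a bounded holomorphic function of the sequence $(V_n)_{n\ge N}$ in a ball of the supremum norm.

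**Lemma 9.3 (One scaling field per sector).** *In each sector there is a source $F^*(\tau)$ such that, modulo constants, every evolved source satisfies*

$$\gamma^{nd}F_n=\mathcal Z(F_0)F^*(\tau)+O(2^{-n}\|F_0\|).$$

*Here $\mathcal Z(F_0)=\lim_n\gamma^{nd}\ell(F_n)$ is bounded, linear, and holomorphic in the couplings.*

*Proof.* Let $\mathcal M(\tau)=\gamma^d\mathcal D\mathcal E_{V^*(\tau)}$, acting modulo constants. At $\tau=0$ it fixes $e$ and has norm at most $\frac14$ modulo $e$. For small $\tau$ it therefore has a simple holomorphic eigenvalue near $1$, and the rest of its spectrum lies in $|z|<\frac13$.

Rotations conjugate $\mathcal M(\tau)$ to $\mathcal M(e^{2it}\tau)$. The eigenvalue is thus invariant under $\tau\to e^{2it}\tau$. Being holomorphic, it is identically $1$. Let $F^*$ be the eigenvector with $\ell(F^*)=1$. The powers $\mathcal M^n$ converge to a projection onto $F^*$, with error $O(3^{-n})$.

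The operators $\mathcal M_n=\gamma^d\mathcal D\mathcal E_{V_n}$ differ from $\mathcal M$ by $O(2^{-n})$. With $G_n=\gamma^{nd}F_n$, we have

$$G_n=\mathcal M^nG_0+\sum_{j<n}\mathcal M^{n-1-j}(\mathcal M_j-\mathcal M)G_j.$$

Gronwall's inequality shows that $G_n$ is bounded. The same formula then gives convergence at rate $2^{-n}$. ∎

For an observable $O$, let $\mathcal Z(O)$ be the value of $\mathcal Z$ on the source (5.5). At zero coupling, the observation of Section 9.3 gives

$$\mathcal Z(a^-_{x_2,r})=\delta^{1/2}\xi(x_2,r),\qquad\mathcal Z^{\rm ref}(\tilde b^\pm)=\delta^{1/2},\qquad\mathcal Z^{\rm ref}(\tilde n^\sharp)=\delta.$$

We may thus define $q(O)=\mathcal Z(O)/\mathcal Z^{\rm ref}(\tilde O)$. The bounds on $q$ in Proposition 6.2 follow from those on (5.5) and from Cauchy's estimate in $\lambda$. The symmetry $\Theta$ gives $q(a^+)=\overline{q(a^-)}$.

### 9.5 Proof of Proposition 6.2

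Appendix A shows that, in either model, the limiting expectation of a time-ordered product $O$ is

$$\langle{\bf T}O\rangle=\big\langle\mathcal E^{\rm uv}_{V_\lambda}(O)\circ Q\big\rangle_0.\tag{9.5}$$

The right side is holomorphic in a disc independent of $O$. This proves the first claim.

Apply (9.5) to $\exp\sum_it_iO_i$, where $t_i^2=0$ and $t_i$ has the parity of $O_i$. In the reference model use $\exp\sum_it_iq(O_i)\tilde O_i$, and mark the resulting quantities with a tilde. By (5.2), for every $N$,

$$\log\big\langle{\bf T}e^{\sum t_iO_i}\big\rangle=\sum_{n=0}^NE_n+\log\langle e^{F_N}\rangle_N.\tag{9.6}$$

Here $F_n=\sum_It^IF_{I,n}$ is the source after $n$ steps, and $E_n=\sum_It^IE_{I,n}$ is the constant removed from it. We need the coefficient of $t_1\cdots t_k$.

The contributions of $E_0$ and $\tilde E_0$ obey the required bounds, by the estimate following (5.5). By that estimate and multilinearity, all other contributions carry a factor $\prod_ie^{-cx_2^{(i)}}$, which we suppress.

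Let $\varrho_n=\delta\gamma^{-n}\varrho$, and let $N$ be the first $n\geq 0$ with $\varrho_n\le1$. For $|I|\ge2$, the marked points at step $n$ have diameter at least $\varrho_n$. Lemma 5.1 controls the weight $W$, whereas $\mathcal D$ needs only $W^{1/2}$. Hence

$$\|F_{I,n+1}\|+|E_{I,n+1}|\le Ce^{-\sqrt{\varrho_n}/2}\sum_{\text{partitions of }I}\ \prod_{\text{blocks }J}\|F_{J,n}\|.\tag{9.7}$$

The differences between the two models obey the same estimate, with one factor replaced by a difference, or with an extra factor $C2^{-n}$ from (9.3).

Let $d_I$ be the total dimension of $I$, and set

$$f_{I,n}=\gamma^{nd_I}\big(\|F_{I,n}\|+\|\tilde F_{I,n}\|+2^n\|F_{I,n}-\tilde F_{I,n}\|\big).$$

For $|I|=1$ this is bounded, by Lemma 9.3 and the definition of $q$. If it is bounded for all proper subsets of $I$, then (9.7) gives

$$f_{I,n+1}\le Ce^{-\sqrt{\varrho_n}/2}(f_{I,n}+1).$$

The prefactor is at most $\frac12$ for all but a bounded number of $n<N$. By induction on $|I|$, we get $f_{I,n}\le C$ for $n\le N$.

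For $I=\{1,\dots,k\}$, estimate (9.7) now yields

$$\sum_{n=1}^N|E_{I,n}-\tilde E_{I,n}|\le C\sum_{n<N}e^{-\sqrt{\varrho_n}/2}\,2^{-n}\gamma^{-nd}\le C2^{-N}\gamma^{-Nd}.$$

Likewise, $\sum_{n=1}^N|\tilde E_{I,n}|\le C\gamma^{-Nd}$.

Translate one observable to the origin. At step $N$ all marked points then lie within distance $2B$ of it. By (9.4) and the Banach algebra property, the last term of (9.6) obeys the same two bounds. Since $\gamma^N$ is comparable to $1+\varrho$, the proposition follows with $\theta=\log2/\log\gamma$. ∎

## Appendix A. The thermodynamic limit

We prove (9.5).

### A.1 Finite periods

Let $\mathbb T$ be a rectangular torus with smaller side $L_*\ge1$. Let the fields be antiperiodic along that side and periodic up to a phase along the other. All momenta then satisfy $|k|\ge\pi/L_*$.

A potential invariant under the periods defines a functional on $\mathbb T$, by restricting its first point to a fundamental domain. Our potentials qualify, because at step $n$ they are invariant under $\mathbb R\times\delta\gamma^{-n}\mathbb Z$. A source defines a functional on $\mathbb T$ as it stands.

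By Poisson summation, the covariance $C^{\mathbb T}$ is the sum of the images of $C$, with the boundary phases. In (5.1), the sum over images on a tree line can be absorbed into the integration over the subtree to which it leads. So integration on $\mathbb T$, with at most one source, is described exactly by maps $\mathcal I^{\mathbb T}$ and $\mathcal E_V^{\mathbb T}$ on our original spaces. They are defined by (5.1), with $C$ on the tree lines and $C^{\mathbb T}$ in the determinants.

The determinant bounds are uniform in $\mathbb T$. For $C^{\rm uv}$ the argument of Section 5.2 applies. For $g$, the condition $|k|\ge\pi/L_*$ bounds the Riemann sum of $\chi(k)/|k|$ by an absolute constant. Thus the bounds of Lemma 5.1 hold uniformly. The identities $\mathcal Ee^V=e^{{\rm const}+\mathcal I^{\mathbb T}(V)}$ and $\mathcal E(e^VF)=(\mathcal Ee^V)\,\mathcal E^{\mathbb T}_VF$ on $\mathbb T$ hold as power series in $V$, and hence throughout the ball.

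For every $M$ we also have

$$|\mathcal I^{\mathbb T}(V)-\mathcal I(V)|_h\le C_ML_*^{-M}\|V\|_{h'},\tag{A.1}$$

and similarly for sources. To see this, split the configurations in (5.1) according to their diameter. If it exceeds $L_*/2$, the unused half of the weight gives the gain. Otherwise the entries of the two determinants differ by $O(L_*^{-M})$. By linear interpolation, determinants of size $n$ then differ by at most $C_ML_*^{-M}n^2(2b)^{2n-2}\le C'_ML_*^{-M}(4b)^{2n}$. This is why $h'$ contains $4b$.

Now let $L_n=\delta\gamma^{-n}\min(\beta,L)$, and iterate while $L_n\ge1$. Once $L_n<1$, the covariance $\chi/D_0$ vanishes on all allowed momenta and the integration is complete. By (A.1),

$$\|V^{\mathbb T}_{n+1}-V_{n+1}\|\le C\|V_n^{\mathbb T}-V_n\|+C_M\,\epsilon\,L_n^{-M},$$

where $\epsilon>0$ is a fixed upper bound on all $\|V_n\|$. Choose $M$ with $\gamma^M\ge C+1$. By induction,

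$$\|V_n^{\mathbb T}-V_n\|\le C_M\,\epsilon\,L_n^{-M}.$$

The case $n=0$ holds for large periods, by (A.1) for $C^{\rm uv}$ with exponent $M+1$. For small $\delta$ and $\bar\lambda$ we can take $\epsilon$ so small that the torus trajectory stays in the ball where all our estimates hold.

The torus expectation therefore satisfies $|\langle F\rangle_0^{\mathbb T}|\le3\|F\|$, with uniformly geometric tails. Each step converges by (A.1). Hence the torus version of the right side of (9.5) converges to it as $\min(\beta,L)\to\infty$.

At fixed large $\beta$, the limit $L\to\infty$ also exists. There are then finitely many steps, and the proof of (A.1) compares each with the step periodized in time only.

### A.2 The reference model

Here the fields are antiperiodic in both directions, so A.1 applies whatever the ratio $\beta/L$. The Gibbs correlations are thus holomorphic and bounded in a fixed polydisc in $u$, uniformly for large $\beta$ and $L$.

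Fix $L$. Only finitely many modes interact, and $\Omega$ is an eigenvector of $\mathcal H^{\rm ref}$. It is the unique ground state for real $u$ in an $L$-dependent neighbourhood of $0$. For those $u$, the limit $\beta\to\infty$ is the expectation in $\Omega$, which is entire in $u$. Vitali's theorem extends this convergence to the polydisc. Letting $L\to\infty$ proves (9.5) for $\langle\cdot\rangle^{\rm ref}$.

### A.3 The cylinder

It remains to decouple the second edge. Fix a real $\lambda$ and a large $\beta$, and let $L\to\infty$. Prefactors may depend on $\beta$, but exponential rates do not. Sections 5.2 and 9.3 apply to each edge $i=1,2$ in its own units. They give $C_i^{\rm uv}$ and $Q_i$, in which we now restore the Fermi phases.

Let $\mathbf 1_i$ be the indicator of the half of the cylinder adjacent to edge $i$, and let $\hat C_i$ be the corresponding half-line resolvent. Apply the cylinder operator $-ik_0+\hat H_L(k_1)-\mu$ to $\sum_i\hat C_i\mathbf 1_i$. The result is the identity plus boundary terms of size $O(e^{-cL}/|k_0|)$. The cylinder resolvent has norm at most $1/|k_0|$. So the cylinder covariance equals

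$$\Big[\sum_iC_i^{{\rm uv},\mathbb T}\mathbf 1_i+C'\Big]+\sum_i\operatorname{cov}(Q_i\psi_i),\qquad\|\hat C'(k)\|\le\frac{Ce^{-cL}}{1+k_0^2}.$$

Use only the vertical part of the weight. For small $c_0$, the decay and determinant bounds of $C'$ are exponentially small. So Lemma 5.1 applies to the bracket for large $L$, with a threshold on $\lambda$ independent of $\beta$. Integrate the bracket and substitute $Q_1\psi_1+Q_2\psi_2$. We claim that the resulting potential and source are

$$U_1(\psi_1)+U_2(\psi_2)+X,\qquad F_1(\psi_1)+Y.$$

Here $U_i$ and $F_1$ are the half-plane expressions on $\mathbb T$. The errors $X$ and $Y$ are $O(e^{-cL})$ in the unweighted total-mass norm with parameter $4b+3$.

To prove the claim, consider a term of (5.1) with an external field $\psi_i$, or containing the observable, in which case $i=1$. If one of its points is farther than $L/3$ from edge $i$, the vertical weight and the decay of $Q_i$ give a factor $e^{-cL}$. This holds both on the cylinder and on the half-plane. In the remaining terms the two covariances differ only by $C'$. Replace $C'$ by $zC'$ with $|z|\le e^{c'L}$ and $c'$ small. The bounds of Lemma 5.1 persist, so Cauchy's estimate makes the difference exponentially small. Volume factors are polynomial in $L$ and are absorbed.

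Let $\langle\cdot\rangle_{12}$ be the product of the two torus expectations of A.1. Then

$$\langle{\bf T}O\rangle_{\beta,L}=\frac{\langle e^X(F_1+Y)\rangle_{12}}{\langle e^X\rangle_{12}}.$$

Apply the bound $|\langle F\rangle_0^{\mathbb T}|\le3\|F\|$ to monomials with points in a fundamental domain. It shows that $\langle\cdot\rangle_{12}$ has norm at most $Ce^{C\sqrt L}$ on the unweighted algebra. Hence $\langle{\bf T}O\rangle_{\beta,L}-\langle F_1\rangle_0^{\mathbb T}\to0$ as $L\to\infty$. Together with A.1, this proves (9.5). ∎

## Appendix B. Wick rotation

We show that

$$K^\sharp_{\mu\nu}(\eta,p;x_2,y_2)=\sum_{x_1}e^{-ipx_1}\int_{\mathbb R}dx_0\,e^{-i\eta x_0}\langle{\bf T}j^\sharp_{\mu,x,x_2};j^\sharp_{\nu,0,y_2}\rangle.$$

The argument is a zero-temperature version of the contour deformations in [GMP, AMP].

For two local currents $J$ and $J'$, consider $\langle e^{z\mathcal H_L}Je^{-z\mathcal H_L};J'\rangle_{\beta,L}$. By Hölder's inequality, this function and its derivative are uniformly bounded on $0\le\operatorname{Re}z\le\beta$. It converges for real $z$ by Proposition 6.2. By Vitali's theorem and equicontinuity, it converges locally uniformly on $\operatorname{Re}z\ge0$ to a bounded function $F$, holomorphic in the interior.

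Proposition 6.2 gives $F(x_0)=O(x_0^{-2})$. By Vitali's theorem again, $F(T+\cdot)\to0$ locally uniformly as $T\to\infty$. Cauchy's theorem in the fourth quadrant then gives

$$\int_0^\infty e^{-i\eta x_0}F(x_0)\,dx_0=-i\int_{-\infty}^0e^{\eta t}F(it)\,dt.$$

The opposite ordering, treated in the third quadrant, supplies the negative Euclidean times and the other half of the commutator.

Finally, the Lieb–Robinson bound for lattice fermions [NSY] gives $\|[J_{\vec x}(t),J']\|\le C\min(1,e^{C|t|-c|\vec x|})$, uniformly in $L$. It justifies exchanging the spatial sums with the limits and with the real-time integral, both here and in (7.1). ∎
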